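\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SM}{\mathsf{S}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tm}{\tilde\mu}
\newcommand{\tth}{\tilde\theta}
\allowdisplaybreaks

\title{Instance-Optimal Uniformity Testing and Tracking via\\ Multiscale Tail Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of samples needed to tell a distribution $p$ on $n$ symbols from the uniform distribution $u$ varies widely with the shape of $p$, and so does the best statistic. We ask whether one test can match, on every $p$, an oracle that is told $p$ up to relabeling. Blanc, Canonne and Waingarten achieved this up to polylogarithmic factors.

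We prove that a universal constant factor suffices, at every level $\delta\le1/3$ and every type II error $\beta\in[\delta,1/3]$. Following an idea of Wang and Gao from location estimation, we describe the oracle's sample size through all dyadic quantiles of the null count distribution, and we combine these scales in one statistic. At constant error probabilities the oracle's sample size has the closed form
\[
\opt(p)\asymp\min_{k\ge2}\ k\cdot\max\Big\{\frac1{\|p-u\|_k},\ \frac{n^{1/k-1}}{\|p-u\|_k^2}\Big\}.
\]
We also determine the optimal competitive ratio of sequential uniformity tracking. On instances with $\opt(p)\le T$ it is of order $\sqrt\Lambda+\Lambda/\log n$, where $\Lambda=\log\log(e^e+T/\sqrt n)$.
\end{abstract}
\tableofcontents

\section{Introduction}

Uniformity testing is a basic goodness-of-fit problem. Given independent samples from an unknown distribution $p$ on $[n]$, $n\ge2$, one must decide whether $p$ is the uniform distribution $u$. Against all $p$ at total variation distance $\varepsilon$ from $u$, this takes $\Theta(\sqrt n/\varepsilon^2)$ samples \cite{Pan08}. Individual distributions at that distance can be far easier.

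The problem treats all symbols alike. A natural benchmark for a single $p\ne u$ is therefore an oracle that knows the \emph{profile} of $p$, that is, its probabilities without their labels. The oracle needs
\[
\opt(p;\delta,\beta)=\min\Big\{N:\ \exists\,\phi:[n]^N\to[0,1],\ \ \E_u\phi\le\delta,\ \ \max_{\pi}\E_{p\circ\pi}(1-\phi)\le\beta\Big\}
\]
samples, where $\pi$ ranges over permutations of $[n]$. Write $\opt(p)=\opt(p;1/3,1/3)$. Three examples show how much this quantity varies:
\begin{itemize}
\item if $p$ is uniform on $r\le n/2$ symbols, then $\opt(p)\asymp\sqrt r$;
\item if half of the symbols have mass $(1+\varepsilon)/n$ and half have mass $(1-\varepsilon)/n$, then $\opt(p)\asymp\sqrt n/\varepsilon^2$;
\item if one symbol has mass $y/n$ with $2\le y\le n/2$ and the others have equal masses, then $\opt(p)\asymp n\log n/(y\log y)$.
\end{itemize}
Pairwise collisions detect the first two alternatives, while the third calls for the largest count. A general profile can spread its evidence over many count sizes. The question we study is the following.
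\begin{quote}\itshape
Is there one test that, on every distribution, needs only a constant multiple of the samples used by the profile oracle?
\end{quote}

Blanc, Canonne and Waingarten \cite{BCW25} studied this benchmark and introduced its sequential version, \emph{uniformity tracking}. Their tracker has competitive ratio $\operatorname{polylog}(\opt(p))$, and the fixed-sample test behind it also loses polylogarithmic factors. These are the best bounds we know of, and they leave the true price of not knowing the profile undetermined. Our main theorem shows that the price is a constant.

\begin{Theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For all $n\ge2$, $N\ge1$ and $\delta\in(0,1/3]$, there is a test that depends only on $(n,N,\delta)$, uses at most $CN$ samples, rejects $u$ with probability at most $\delta$, and satisfies
\[
\Prob_p(\textnormal{accept})\le\beta\qquad\textnormal{for all $p$ and $\beta\in[\delta,1/3]$ with }\opt(p;\delta,\beta)\le N.
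\]
\end{Theorem}

Our contributions fall into three parts.

\paragraph{Adaptation to the profile at constant cost.}
Theorem~\ref{thm:main} is uniform in the alphabet size and in the error probabilities. It also reduces symmetric composite problems to single instances. For any set $\mathcal A$ of alternatives that is closed under relabeling, the minimax sample size is of order $\sup_{p\in\mathcal A}\opt(p;\delta,\beta)$, and the same family of tests attains it for every $\mathcal A$. This covers separation in any $\ell_r$ norm or $f$-divergence. We do not optimize constants, and we do not treat $\beta<\delta$.

\paragraph{The oracle's sample size from dyadic quantiles.}
Wang and Gao \cite{WG26} removed polylogarithmic losses from adaptive location estimation. They measured a divergence on all dyadic quantiles at once, instead of at one best threshold, and added up the corresponding statistics. We apply this idea to the count of a symbol. Each count receives a score according to the number of dyadic null quantiles it has passed, and the total score decides whether the oracle can succeed. At constant error probabilities this gives the closed form in the abstract (Theorem~\ref{thm:formula}).

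\paragraph{The optimal competitive ratio of tracking.}
A tracker is not told $N$, and this does have a cost. Theorem~\ref{thm:track} determines the cost up to constants for every $n$ and every range of $\opt(p)$. The ratio is $O(1)$ when $\opt(p)\lesssim\sqrt n$. It is $O(\sqrt{\log\log\opt(p)})$ when $\opt(p)$ is polynomial in $n$, and it reaches order $\log\log\opt(p)$ only for bounded $n$.

\subsection{Notation}
The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants, and $c,C$ denote positive universal constants. Logarithms are natural unless marked. We write $P_\mu=\Poi(\mu)$, and $\E_\mu$ for expectation over $X\sim P_\mu$. In $\E_\pi$ the permutation $\pi$ is uniform. Throughout, $0<\delta\le\beta\le1/3$ and
\[
L=\log(1/\delta),\qquad B=\log(1/\beta),\qquad\gamma=B/L\le1,\qquad\eta=\min\{1/2,\sqrt{L/n}\}.
\]

\subsection{Related Work}
\paragraph{Uniformity testing and competitive testing.}
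The worst-case sample size in total variation is known at all confidence levels \cite{Pan08,DGPP18}. Convex functions of the counts play a central role in \cite{DGPP18,GP22}, as they do here. The local results of \cite{VV17,KCG24} depend on the null distribution but remain worst-case over alternatives. Competition with a label-invariant oracle goes back to \cite{ADJOP11}, whose counting argument we use for very small samples. The closest work is \cite{BCW25}, which compares a Poisson law with Poisson mixtures by counting the symbols whose frequency lies in an interval.

\paragraph{Single thresholds and multiscale scores.}
Reverse data-processing inequalities \cite{PJL23} show that one threshold preserves Hellinger divergence up to a logarithm. They underlie the location estimator of \cite{CV25}, which \cite{WG26} sharpened. Section~\ref{sec:binary} shows that a single threshold loses a logarithm in our problem too. Scores of the form $\log(1+\eta W)$ have been used for sparse signal detection \cite{XS13,HHCC23}, in the latter with inverse square roots of $p$-values; see also \cite{DJ04}. Our lower bound is a truncated second-moment argument in the tradition of \cite{IS03}. It requires a bound on a permanent, as does the study of permutation mixtures in \cite{HN24}.

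\paragraph{Sequential testing.}
An iterated logarithm is the classical price of an unknown effect size \cite{Far64}, and our lower bound for tracking uses the standard argument with disjoint time windows. Sequential tests for discrete distributions, with iterated-logarithm bounds in terms of an unknown total variation distance, appear in \cite{DK17,OFFG21}.

\section{Quantile-Based Characterization of the Oracle's Sample Size}

We work mostly with a $\Poi(m)$ number of samples. The counts $X_i\sim P_{\mu_i}$, with $\mu_i=mp_i$, are then independent. Under the null they have law $Q=P_\lambda$, where $\lambda=m/n$. For a rate $\mu\ge0$ put
\[
y=\frac\mu\lambda,\qquad\theta=\frac{\mu-\lambda}{\sqrt\lambda},\qquad\ell_\mu(k)=\frac{P_\mu(k)}{Q(k)}=e^{\lambda-\mu}y^k .
\]
Note that $\sum_i\theta(\mu_i)=0$ and $\E_Q[\ell_\mu\ell_\nu]=e^{\theta(\mu)\theta(\nu)}$.

\subsection{A Multiscale Function of the Profile}
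Let $q(k)=\min\{Q(X\ge k),Q(X\le k)\}$. We define the \emph{dyadic depth} of a count $k$, its weight and its score by
\[
J(k)=\lfloor\log_2(1/q(k))\rfloor,\qquad U(k)=2^{J(k)/2},\qquad h(k)=\log(1+\eta U(k)),
\]
and set $h^\circ(k)=h(k)\one\{k\ge2\}$. A large score that rarely occurs does not give power $1-\beta$. We therefore average scores with the \emph{soft mean}
\[
\SM_\mu[Y]=-\gamma^{-1}\log\E_\mu e^{-\gamma Y(X)} .
\]
Our multiscale function is $\Psi_m(p)=\sum_{i=1}^n\Gamma(\mu_i)$, where
\[
\Gamma(\mu)=\begin{cases}
\eta\min\{\theta^2,|\theta|\}+\one\{|\theta|>1\}\,\SM_\mu[h],&\lambda\ge\eta,\\
\SM_\mu[h^\circ],&\lambda<\eta .
\end{cases}
\]
In the second case the null produces only $O(L)$ collisions on average.

\begin{Proposition}\label{prop:oracle}
For every $K\ge1$ there is a constant $C_K\ge1$, depending only on $K$, such that $\Psi_m(p)>KL$ whenever $m\ge C_K\max\{\opt(p;\delta,\beta),B\}$.
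\end{Proposition}

Proposition~\ref{prop:test} below is the converse: $\Psi_m(p)\ge K_0L$ is enough for a test that does not know $p$. Together they give
\[
\max\{\opt(p;\delta,\beta),B\}\asymp\inf\{m\ge B:\Psi_m(p)\ge K_0L\}.
\]
Proposition~\ref{prop:oracle} is proved in Appendix~\ref{app:oracle}. Dyadic quantiles enter for the following reason. The ratio $\ell_\mu$ is monotone. Between the null quantiles of orders $2^{-j}$ and $2^{-j-1}$, it is thus at most $2^{j+1}$ times the $P_\mu$-mass of the $j$th tail. This piecewise constant bound controls its $L^2(Q)$ norm by a sum of tail masses with weights $2^{j/2}$, which is of order at most $\E_\mu U$. The logarithm in $h$ accounts for counts so extreme that the null produces fewer than $L$ of them.

Evaluating $\Psi_m$ gives an explicit answer, proved in Appendix~\ref{app:formula}.

\begin{Theorem}\label{thm:formula}
For $\Delta=p-u\ne0$, let
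\[
\kappa(p)=\min_{k\in\{2,3,\dots\}}k\cdot\max\Big\{\frac1{\|\Delta\|_k},\ \frac{n^{1/k-1}}{\|\Delta\|_k^2}\Big\},\qquad R(L)=\sqrt L+\frac L{\log n}.
\]
Then $\opt(p)\asymp\kappa(p)$. Moreover, $\opt(p;\delta,1/3)\lesssim R(L)\,\opt(p)$ for all $\delta\le1/3$.
\end{Theorem}

The second bound improves on the factor $L$ obtained by repeating a test.

\subsection{Comparison with Binary Reductions}\label{sec:binary}
A test based on one interval of counts sees only the bits $\one\{X_i\in S\}$ for some set $S$. This can lose a logarithmic factor even if $S$ is chosen with full knowledge of $p$.

\begin{Claim}\label{clm:binary}
For every even $n$ there are $p$ and $\delta$ with the following property. If, for some set $S$, a function of $(\one\{X_i\in S\})_{i\le n}$ tests $u$ against $p$ with errors $(\delta,1/3)$ from $\Poi(m)$ samples, then $m\gtrsim\opt(p;\delta,1/3)\log n$.
\end{Claim}

In the example, given in Appendix~\ref{app:binary}, about $\log n$ scales carry equal shares of the information.

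\section{Testing by Aggregating Dyadic Tails}

\subsection{A Convex Combination of the Scales}
The statistic $\sum_ih(X_i)$ has two defects when $\lambda\ge\eta$. Each scale can contribute a constant to $\E_QU^2$, so the null fluctuations grow with the number of scales. Also, $\E_\mu h$ need not be convex in $\mu$, so different symbols may cancel.

We remove the first defect by lowering the weights of the deep scales, and we compensate with $A$ times more samples for a large universal constant $A$. We remove the second by replacing tail indicators with exponential tilts. Put $\tl=A\lambda$, and for $j\in\mathbb Z$ let
\[
t_j=\operatorname{sgn}(j)\sqrt{|j|\log2},\qquad\nu_j=\tl+t_j\sqrt{\tl}.
\]
Define
\begin{equation}\label{eq:W}
W(k)=\sum_{j:\ \nu_j>0}2^{-|j|}\,\frac{P_{\nu_j}(k)}{P_{\tl}(k)} .
\end{equation}
Under $P_{\tl}$, the $j$th term has mean and second moment $2^{-|j|}$, exactly like the indicator of a tail of probability $2^{-|j|}$. Hence $W\ge1$ and
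\begin{equation}\label{eq:Wnorm}
\E_{\tl}W^2\le\Big(\sum_{j\in\mathbb Z}2^{-|j|/2}\Big)^2=(3+2\sqrt2)^2<34 .
\end{equation}
All scales together cost only a constant. Algorithm~\ref{alg} gives the resulting test, which does not depend on $\beta$.

\begin{algorithm}[ht]
\caption{Multiscale uniformity test with parameters $(n,m,\delta)$}\label{alg}
\begin{algorithmic}[1]
\State If $\lambda\ge\eta$, set $m'=Am$ and take $W$ from \eqref{eq:W}.
\State If $\lambda<\eta$, set $m'=m$ and $W(k)=U(k)\one\{k\ge2\}$.
\State Set $\psi=\log(1+\eta W)$ and $\overline W=\E_{m'/n}W$.
\State Draw $\Poi(m')$ samples and let $X_1,\dots,X_n$ be the counts.
\State Reject if and only if $\sum_i\psi(X_i)\ge n\eta\overline W+L$.
\end{algorithmic}
\end{algorithm}

\subsection{Finite-Sample Analysis}
\begin{Proposition}\label{prop:test}
There are universal constants $A$ and $K_0$ such that Algorithm~\ref{alg} rejects $u$ with probability at most $\delta$, and accepts with probability at most $\beta^2$ whenever $\Psi_m(p)\ge K_0L$.
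\end{Proposition}

The proof has three steps. Its two lemmas are proved in Appendix~\ref{app:test}.

\paragraph{Step 1. Exponential bounds for both errors.}
Under the null, $\E\exp\sum_i\psi(X_i)=(1+\eta\overline W)^n\le e^{n\eta\overline W}$, so Markov's inequality gives level $\delta$. Put $F(\mu)=\SM_\mu[\psi]$. Markov's inequality also gives
\begin{equation}\label{eq:typeII}
\Prob_p(\text{accept})\le\exp\Big\{\gamma\Big(n\eta\overline W+L-\sum_iF(m'p_i)\Big)\Big\}.
\end{equation}
If $\lambda<\eta$, then $F=\Gamma$ and $\overline W\le\sum_{k\ge2}\sqrt{Q(k)}\le2\lambda$. The right side of \eqref{eq:typeII} is then at most $e^{\gamma(3L-\Psi_m(p))}$, which settles this case. Assume from now on that $\lambda\ge\eta$.

\paragraph{Step 2. Convexity prevents cancellation.}
Let $D(\mu)=F(\mu)-F(\tl)-F'(\tl)(\mu-\tl)$. The linear terms sum to zero over the symbols. By Lemma~\ref{lem:soft} and \eqref{eq:Wnorm},
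\[
F(\tl)\ge\E_{\tl}\frac{\eta W}{1+\eta W}\ge\eta\overline W-34\eta^2 .
\]
Since $n\eta^2\le L$, inequality \eqref{eq:typeII} becomes
\begin{equation}\label{eq:typeII2}
\Prob_p(\text{accept})\le\exp\Big\{\gamma\Big(35L-\sum_iD(A\mu_i)\Big)\Big\}.
\end{equation}

\begin{Lemma}\label{lem:curv}
Suppose $\tl\ge\eta$. For $\tm\ge0$ and $\tth=(\tm-\tl)/\sqrt{\tl}$,
\[
D(\tm)\gtrsim\eta\min\{\tth^2,|\tth|\}+\one\{|\tth|>1\}F(\tm).
\]
\end{Lemma}

\paragraph{Step 3. A constant factor in samples restores the weights.}
The next lemma shows that one choice of $A$ compensates for the lower weights at all depths.

\begin{Lemma}\label{lem:amp}
If $A$ is a large enough universal constant and $|\theta(\mu)|>1$, then $F(A\mu)\gtrsim\SM_\mu[h]$.
\end{Lemma}

At $\tm=A\mu$ we have $\tth=\sqrt A\,\theta$. The two lemmas therefore give $D(A\mu)\gtrsim\Gamma(\mu)$. For large $K_0$, the right side of \eqref{eq:typeII2} is at most $e^{-2\gamma L}=\beta^2$. This proves Proposition~\ref{prop:test}.

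\medskip
To obtain a fixed sample size, accept whenever the Poisson number of samples exceeds $3Am$. This does not raise the level. If $m\ge B$, it adds at most $e^{-Am/2}\le\beta^2$ to the type II error, for a total of $2\beta^2\le\beta$. In particular,
\begin{equation}\label{eq:suff}
m\ge B\ \text{ and }\ \Psi_m(p)\ge K_0L\quad\Longrightarrow\quad\opt(p;\delta,\beta)\le3Am .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $N\ge L$. Run the fixed-sample version of Algorithm~\ref{alg} with $m=C_{K_0}N$. If $\opt(p;\delta,\beta)\le N$, then Proposition~\ref{prop:oracle} applies because $B\le L\le N$. Thus $\Psi_m(p)>K_0L$, and the type II error is at most $\beta$.

Suppose $N<L$. Draw $rN$ samples, where $r$ is a large universal integer. The multiset of nonzero counts is a partition of $rN$, so it takes at most $e^{3\sqrt{rN}}\le\delta^{-3\sqrt r}$ values. Reject if the observed partition has null probability at most $\delta^{r/40}$. The level is at most $\delta^{r/40-3\sqrt r}\le\delta$.

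If $\opt(p;\delta,\beta)\le N$, then by \eqref{eq:majority} some test $\phi$ on $rN$ samples has errors at most $\delta^{r/20}$ and $\beta^{r/20}$. After averaging over relabelings and reorderings, $\phi$ is a function of the partition. On each partition that we accept, $\phi\le\delta^{r/20}/\delta^{r/40}\le1/2$. Hence $\Prob_p(\text{accept})\le2\E_p(1-\phi)\le\beta$.
\end{proof}

\section{Extension to Sequential Tracking}

A \emph{tracker} is a possibly randomized stopping time $\tau\in\{1,2,\dots,\infty\}$ for the stream of samples, with $\Prob_u(\tau<\infty)\le1/3$. Stopping means rejecting uniformity.

The best expected stopping time of a tracker that knows the profile, in the worst case over relabelings, is of order $\opt(p)$. It is at least $\opt(p)/3$ by Markov's inequality. It is $O(\opt(p))$ because one can run tests with errors $4^{-r}$ for $r=1,2,\dots$, using $O(r\cdot\opt(p))$ fresh samples for the $r$th. The competitive ratio is therefore $\E_p\tau/\opt(p)$, up to constants.

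\begin{Theorem}\label{thm:track}
Let $\Lambda=\log\log(e^e+T/\sqrt n)$ and $\varrho(n,T)=\sqrt\Lambda+\Lambda/\log n$.
\begin{enumerate}
\item For every $n\ge2$ there is a tracker with $\E_p\tau\lesssim\varrho(n,\opt(p))\,\opt(p)$ for all $p\ne u$.
\item For every $n\ge2$, every $T\ge3$ and every tracker, there is a $p$ with $\opt(p)\le T$ and $\E_p\tau\gtrsim\varrho(n,T)\,\opt(p)$.
\end{enumerate}
\end{Theorem}

The tracker first looks for a repeat among about $\sqrt n/2$ samples. It then applies Theorem~\ref{thm:main} with doubling budgets and levels of order $1/r^2$. The second part of Theorem~\ref{thm:formula} bounds the cost of these decreasing levels. The proof is in Appendix~\ref{app:track}.

\appendix
\section{Proof of Proposition~\ref{prop:oracle}}\label{app:oracle}

\subsection{Preliminary Facts on Dyadic Depth}
Fix $y_0=5000$. Norms and inner products of functions of a count are taken under $Q$. By definition $(2q)^{-1/2}\le U\le q^{-1/2}$, and $Q(k)\le q(k)\le\lambda^k/k!$. Hence
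\begin{equation}\label{eq:U}
\frac{k!}{2\lambda^k}\le U(k)^2\le\frac{e^\lambda k!}{\lambda^k},\qquad
P_\mu(k)U(k)\le e^{\lambda/2-\mu}\frac{(\mu y)^{k/2}}{\sqrt{k!}} .
\end{equation}
Since $Q(J\ge j)\le2^{1-j}$, we have $\|U\|_{3/2}\lesssim1$. Also $\E_Q\ell_\mu^3=e^{(y+2)\theta^2}$. H\"older's inequality gives
\begin{equation}\label{eq:EU}
\E_\mu U\lesssim e^{(y+2)\theta^2/3}.
\end{equation}
Let $H_\mu$ be the closed half-line that starts at $(\lambda+\mu)/2$ and contains $\mu$. For $y\le y_0$, the tail bounds \eqref{eq:tails} give
\begin{equation}\label{eq:mid}
\max\{P_\mu(H_\mu^c),\,Q(H_\mu)\}\le e^{-\theta^2/(16y_0)} .
\end{equation}

\begin{Lemma}\label{lem:moderate}
Let $c_0=1/(64y_0)$. If $\lambda\ge\eta$, and $|\theta|\le1$ or $y\le y_0$, then $\Gamma(\mu)\gtrsim\log(1+\eta(e^{c_0\theta^2}-1))$.
\end{Lemma}
\begin{proof}
If $c_0\theta^2\le1$, the right side is $O(\eta\min\{\theta^2,|\theta|\})$. Otherwise \eqref{eq:mid} gives $U\ge e^{c_0\theta^2}$ on $H_\mu$. Lemma~\ref{lem:soft} then yields $\SM_\mu[h]\gtrsim\min\{\log(1+\eta e^{c_0\theta^2}),\theta^2\}$, and both entries dominate the right side.
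\end{proof}

\subsection{Reduction to a Discounted Second Moment}
\begin{Lemma}\label{lem:discount}
Suppose $\Psi_m(p)\le KL$. There are functions $\xi_i\ge0$, and a constant $K'$ depending only on $K$, such that $f_i=\ell_{\mu_i}e^{-\xi_i}$ and $\mathcal R(x)=\E_\pi\prod_if_i(x_{\pi(i)})$ satisfy
\[
\sum_i\SM_{\mu_i}[\xi_i]\le K'L,\qquad\E_{Q^{\otimes n}}\mathcal R^2\le e^{K'L}.
\]
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
Suppose $\Psi_m(p)\le KL$ and $m\ge2r\max\{\opt(p;\delta,\beta),B\}$ for an integer $r$. Take a majority of $r$ oracle tests, and accept if there are too few samples. By \eqref{eq:tails} and \eqref{eq:majority}, the errors are at most $\delta^{r/20}$ and $2\beta^{r/20}$. By sufficiency and averaging, we may take this test to be a symmetric function $\phi$ of the counts.

Put $\xi=\sum_i\xi_i(X_i)$ and $t=(K'+1)L$. Considering $\xi>t$ and $\xi\le t$ separately,
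\[
e^{-\gamma\xi}\le e^{-\gamma t}+(1-\phi)+e^t\phi\,e^{-\xi}.
\]
By symmetry and Cauchy--Schwarz, $\E_p[\phi e^{-\xi}]=\E_{Q^{\otimes n}}[\phi\mathcal R]\le(\delta^{r/20}e^{K'L})^{1/2}$. Taking expectations under $p$ gives
\[
\beta^{K'}\le\beta^{K'+1}+2\beta^{r/20}+\delta^{r/40-3K'/2-1}.
\]
Choose $r$ so that the last two exponents are at least $K'+2$. Since $\delta\le\beta\le1/3$, the right side is at most $\frac23\beta^{K'}$, a contradiction. So $C_K=2r$ works.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:discount} When $\lambda\ge\eta$}
Let $Z(k)=(k-\lambda)/\sqrt\lambda$ and $G(\mu)=\E_\mu\min\{U,1/\eta\}\in[1,1/\eta]$.

\begin{Lemma}\label{lem:dyadic}
The function $f=\ell_\mu e^{-2h}$ satisfies $\|f\|_2\lesssim G(\mu)$ and $\langle f,Z\rangle^2\lesssim G(\mu)$. Also, $\eta G(\mu)\le2\SM_\mu[h]$.
\end{Lemma}
\begin{proof}
Suppose $\mu\ge\lambda$; for $\mu<\lambda$, use lower tails instead. Let $I_j=\{k:Q(X\ge k)\le2^{-j}\}$, so that $Q(I_j)\le2^{-j}$ and $J\ge j$ on $I_j$. For $k\in I_j\setminus I_{j+1}$, monotonicity of $\ell_\mu$ gives
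\[
\ell_\mu(k)\le\frac{P_\mu(X\ge k)}{Q(X\ge k)}\le2^{j+1}P_\mu(I_j).
\]
Summing the norms of $f$ over these shells,
\[
\|f\|_2\le2\sum_{j\ge0}\frac{2^{j/2}P_\mu(I_j)}{(1+\eta2^{j/2})^2}
\le2\,\E_\mu\sum_{j=0}^{J(X)}\frac{2^{j/2}}{(1+\eta2^{j/2})^2}\lesssim G(\mu).
\]

Next, $\langle f,Z\rangle=\E_\mu[Ze^{-2h}]$. For any set $S$ on which $Z^2\lesssim U$, Jensen's inequality gives
\[
(\E_\mu[Ze^{-2h}\one_S])^2\lesssim\E_\mu\frac U{1+\eta U}\le G(\mu).
\]
If $\lambda\ge1$, then $\E_QZ^4\le4$, so $q\le4/Z^4$ and $Z^2\lesssim U$ everywhere. If $\eta\le\lambda<1$, then \eqref{eq:U} gives $Z(k)^2\le k^2/\lambda\lesssim U(k)$ for $k\ge2$. The counts $0$ and $1$ contribute at most $1+P_\mu(1)/\sqrt\lambda$ in absolute value. Since $\min\{U(2),1/\eta\}\ge1/\lambda$, we have $P_\mu(1)^2/\lambda\le2P_\mu(2)/\lambda\le2G(\mu)$.

Finally, $\min\{\eta U,1\}\le2(1-e^{-h})$, and Lemma~\ref{lem:soft} gives the last claim.
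\end{proof}

Write $\theta_i=\theta(\mu_i)$. Call a symbol \emph{near} if $|\theta_i|\le1$ and \emph{far} otherwise. Take $\xi_i=0$ for near symbols and $\xi_i=2h$ for far ones. Jensen's inequality gives $\SM_\mu[2h]\le2\SM_\mu[h]$, which proves the first bound of Lemma~\ref{lem:discount}. For the second, note that
\[
\E_{Q^{\otimes n}}\mathcal R^2=\E_\pi\prod_i\langle f_i,f_{\pi(i)}\rangle .
\]
If $L>n/4$, then $\eta=1/2$ and every $\|f_i\|_2\lesssim1$. The product is at most $C^n\le e^{O(L)}$.

Assume $L\le n/4$, so that $n\eta^2=L$. Write $f_i=e_i+z_iZ+r_i$ with $r_i$ orthogonal to $1$ and $Z$; here $0\le e_i\le1$. For a near symbol, $z_i=\theta_i$ and $\|r_i\|_2^2=e^{\theta_i^2}-1-\theta_i^2\le\theta_i^4$, and we set $\rho_i=\theta_i^2$. For a far symbol we set $\rho_i=CG(\mu_i)$. By Lemma~\ref{lem:dyadic}, $z_i^2\le\rho_i$ and $\|r_i\|_2\le\rho_i$ for all $i$, so
\[
0\le\langle f_i,f_j\rangle\le1+z_iz_j+\rho_i\rho_j .
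\]
Using $\sum_i\theta_i=0$ and $G\ge1$,
\[
\sum_i\rho_i\lesssim\frac{\Psi_m(p)}\eta,\qquad
\Big|\sum_iz_i\Big|\le\sum_{i\text{ far}}(|\theta_i|+|z_i|)\lesssim\frac{\Psi_m(p)}\eta .
\]
Lemma~\ref{lem:perm} bounds the second moment by $\exp(CK^2L^2/(n\eta^2))=e^{CK^2L}$.\qed

\subsection{Proof of Lemma~\ref{lem:discount} When $\lambda<\eta$}
Call a symbol \emph{light} if $\mu_i\le1$ and \emph{heavy} otherwise. For a light symbol, take $\xi_i=h^\circ$, so that $\SM_{\mu_i}[\xi_i]=\Gamma(\mu_i)$. Since $\eta U(2)\ge\eta/\lambda\ge1$, we also have $\Gamma(\mu_i)\ge P_{\mu_i}(2)/2\gtrsim\mu_i^2$.

For a heavy symbol, take $\xi_i=h^\circ+(\log\ell_{\mu_i})_+$, and drop the index. Here $y>2$. For $k\ge3$, \eqref{eq:U} gives
\[
h(k)\ge\frac12\log\frac{k!}{2\lambda^{k-2}}\ge\frac k6\log\frac k\lambda .
\]
Thus $h^\circ(X)\gtrsim\mu\log y$ when $X\ge\max\{3,\mu/2\}$, which fails with probability at most $e^{-c\mu}$. By Lemma~\ref{lem:soft},
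\[
\Gamma(\mu)\gtrsim\mu\min\{\log y,1/\gamma\}\gtrsim\mu .
\]
In the other direction, $\xi(0)=0$ gives $\SM_\mu[\xi]\le\mu/\gamma$. Also $\xi(k)\lesssim k\log(ek/\lambda)+k\log y$, and
\[
\E_\mu[X\log(eX/\lambda)]=\mu\,\E_\mu\log(e(X+1)/\lambda)\le\mu\log(2ey).
\]
So $\SM_\mu[\xi]\le\E_\mu\xi\lesssim\mu\log y$. Hence $\SM_\mu[\xi]\lesssim\Gamma(\mu)$, which proves the first bound.

Let $\bar\mu_i=\mu_i$ for light symbols and $\bar\mu_i=\lambda$ for heavy ones. Then $f_i\le\ell_{\bar\mu_i}e^{-h^\circ}$. The estimates above and $n\lambda^2\le L$ give
\[
0\le a:=\sum_i(\lambda-\bar\mu_i)\le\sum_{i\text{ heavy}}\mu_i\lesssim KL,\qquad
b:=\sum_i\bar\mu_i^2\lesssim K\min\{L,n\}.
\]
Put $M_k=n^{-1}\sum_i(\bar\mu_i/\lambda)^k$. By \eqref{eq:NA},
\[
\mathcal R(x)\le e^a\prod_jM_{x_j}e^{-h^\circ(x_j)} .
\]
We have $M_0=1$, $M_1\le1$, and $M_k\le b/(n\lambda^k)$ for $k\ge2$. By \eqref{eq:U}, for $k\ge2$,
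\[
Q(k)M_k^2e^{-2h(k)}\le\frac{2b^2}{n^2\eta^2(k!)^2}.
\]
Since $n\eta^2=\min\{L,n/4\}$, we conclude that $\E_{Q^{\otimes n}}\mathcal R^2\le\exp(2a+b^2/(n\eta^2))\le e^{CK^2L}$.\qed

\section{Remaining Proofs for the Test}\label{app:test}

\subsection{Proof of Lemma~\ref{lem:curv}}
Only the enlarged sample size appears here, so we drop the tildes. Write $V=1+\eta W=\sum_jv_j$, where $v_0=1+\eta$ and $v_j=\eta2^{-|j|}\ell_{\nu_j}$ for $j\ne0$. Since $v_j(k+1)=(\nu_j/\lambda)v_j(k)$,
\begin{equation}\label{eq:logconvex}
V(k)V(k+2)-V(k+1)^2=\sum_{i<j}v_i(k)v_j(k)\frac{(t_i-t_j)^2}\lambda\ge\frac{\eta\log2}{2\lambda}\,\ell_{\nu_1}(k).
\end{equation}
So $r_k=(V(k)/V(k+1))^\gamma$ is non-increasing in $k$.

For $\mu>0$, let $\hat P$ be the probability law proportional to $P_\mu V^{-\gamma}$. Then $\hat P\ge P_\mu V^{-\gamma}$. Differentiating $\gamma F(\mu)=\mu-\log\sum_kV(k)^{-\gamma}\mu^k/k!$ gives $\gamma F'(\mu)=1-\E_{\hat P}r_X$ and
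\begin{equation}\label{eq:Fpp}
\gamma F''(\mu)=-\frac{\operatorname{Cov}_{\hat P}(X,r_X)}\mu=\frac1\mu\sum_{k<l}\hat P(k)\hat P(l)(l-k)(r_k-r_l).
\end{equation}
Every term is nonnegative, so $F$ is convex.

Now let $|\theta|\le1$. We choose an interval $I$ of counts such that
\begin{equation}\label{eq:window}
V\lesssim1\ \text{ and }\ \ell_{\nu_1}\gtrsim1\ \text{ on }I,\qquad
\sum_{k<l\in I}P_\mu(k)P_\mu(l)(l-k)^2\gtrsim\mu .
\end{equation}
If $\lambda\le1$, take $I=\{0,1\}$. Then $\mu\le2$ and $\ell_{\nu_1}\ge e^{-1}$. By \eqref{eq:Wnorm}, $V(k)\le1+\eta\sqrt{34/Q(k)}\lesssim1+\eta/\sqrt\lambda\lesssim1$ on $I$. So \eqref{eq:window} holds.

If $\lambda>1$, take $I=\{k\ge0:|k-\mu|\le1+\sqrt\mu\}$. On $I$ we have $|Z(k)|\le4$ and $k\le5\lambda$. The inequalities
\[
\log\ell_{\nu_j}(k)\le t_jZ(k),\qquad\log\ell_{\nu_1}(k)\ge t_1Z(k)-t_1^2k/\lambda
\]
give the first two parts of \eqref{eq:window}. The last part follows from the pair $(\lfloor\mu\rfloor,\lfloor\mu\rfloor+1)$ when $\mu$ is bounded, and from the central limit theorem when $\mu$ is large.

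If $k,k+1\in I$, then \eqref{eq:logconvex} and \eqref{eq:window} give $r_k\gtrsim1$ and $r_k/r_{k+1}\ge(1+c\eta/\lambda)^\gamma$. Since $\eta\le\lambda$, it follows that $r_k-r_{k+1}\gtrsim\gamma\eta/\lambda$. By \eqref{eq:Fpp}, $F''(\mu)\gtrsim\eta/\lambda$ whenever $|\theta|\le1$. Convexity then gives $D(\mu)\gtrsim\eta\min\{\theta^2,|\theta|\}$ for all $\mu\ge0$.

For $|\theta|\le1$ we also have $0\le F(\mu)\le\eta\E_\mu W\le\eta\sum_j2^{-|j|}e^{|t_j|}\lesssim\eta$. If $|\theta|>1$, convexity gives
\[
F'(\lambda)(\mu-\lambda)\le|\theta|\,F\big(\lambda+\operatorname{sgn}(\theta)\sqrt\lambda\big)\lesssim\eta|\theta| .
\]
Hence $F(\mu)\le D(\mu)+C\eta|\theta|\lesssim D(\mu)$.\qed

\subsection{Proof of Lemma~\ref{lem:amp}}
Write $\tm=A\mu$ and $\tth=\sqrt A\,\theta$. The ratio $y$ is the same at both sample sizes.

\paragraph{The case $y\le y_0$.}
For large $A$, some $t_j$ has the sign of $\theta$ and satisfies $|\tth|/(16y_0)\le|t_j|\le|\tth|/(8y_0)$. Since $\tth\ge-\sqrt{\tl}$, we have $t_j/\sqrt{\tl}\ge-1/2$. Apply $\log(1+x)\ge x-x^2$, valid for $x\ge-1/2$, at the midpoint $(\tl+\tm)/2$. By monotonicity, for every $k$ on the same side of the midpoint as $\tm$,
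\[
\log W(k)\ge-t_j^2+t_j\tth/2-y_0t_j^2\ge c_0\tth^2 .
\]
Lemma~\ref{lem:soft} and \eqref{eq:mid}, applied at the enlarged size, give $F(\tm)\gtrsim\log(1+\eta e^{c_0A\theta^2})$. On the other hand, Jensen's inequality and \eqref{eq:EU} give $\SM_\mu[h]\le\log(1+C\eta e^{y_0\theta^2})$. As $\theta^2>1$, the claim follows for large $A$.

\paragraph{The case $y>y_0$.}
Take $A\ge117e^4$, which exceeds $y_0$. Split $h=h_-+h_+$, where $h_+=h\one\{k>\tm/2\}$. For $k>\tm/2$ we have $k\ge\tl$, and the term $j=k$ of \eqref{eq:W} gives
\begin{equation}\label{eq:Wlow}
W(k)\ge2^{-k}e^{-k}\Big(\frac{k\log2}{\tl}\Big)^{k/2}\ge\Big(\frac k{43\tl}\Big)^{k/2}\ge\Big(\frac y{86}\Big)^{\tm/4}.
\end{equation}
For these $k$,
\[
U(k)\le(ek/\lambda)^{k/2}\le(117A)^{k/2}W(k),\qquad
\frac{P_{\tm}(k)}{P_\mu(k)}\ge(A/e^2)^k\ge(117A)^{k/2}.
\]
The function $w\mapsto1-(1+\eta w)^{-\gamma}$ is concave, increasing, and zero at zero. Therefore
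\[
d:=\E_\mu[1-e^{-\gamma h_+}]\le\E_{\tm}[1-e^{-\gamma\psi}]\le\gamma F(\tm).
\]
Also $d\le P_\mu(X>A\mu/2)\le1/2$. Jensen's inequality under the law proportional to $P_\mu e^{-\gamma h_+}$ gives
\begin{equation}\label{eq:split}
\SM_\mu[h]\le-\frac{\log(1-d)}\gamma+\frac{\E_\mu h_-}{1-d}\le2F(\tm)+2\E_\mu h_- .
\end{equation}
If $\tm<2$, only $k=0$ contributes to $h_-$. Then $\E_\mu h_-\le\eta\lesssim F(\tm)$ by \eqref{eq:U} and $W\ge1$, and we are done.

Suppose $\tm\ge2$, and put $x=\log(1+\eta(y/86)^{\tm/4})$. By \eqref{eq:Wlow}, \eqref{eq:tails} and Lemma~\ref{lem:soft},
\[
F(\tm)\gtrsim\min\{x,\tm/\gamma\}.
\]
Cauchy--Schwarz gives $\sum_kv^{k/2}/\sqrt{k!}\le\sqrt2e^v$ for $v\ge0$. With \eqref{eq:U}, $A\ge y_0$ and $y_0\ge86e^4$, this yields
\[
\E_\mu[U\one\{X\le\tm/2\}]\le\Big(\frac y{y_0}\Big)^{\tm/4}\sum_k\frac{(\mu y_0)^{k/2}}{\sqrt{k!}}
\le\sqrt2\Big(\frac y{y_0}\Big)^{\tm/4}e^{\tm}\le\sqrt2\Big(\frac y{86}\Big)^{\tm/4}.
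\]
So $\E_\mu h_-\le\sqrt2\,x$, and \eqref{eq:split} gives $\SM_\mu[h]\lesssim F(\tm)+x$. Keeping only $k=0$ in the soft mean also gives $\SM_\mu[h]\le\mu/\gamma+h(0)\le\mu/\gamma+1+\lambda/2\lesssim\tm/\gamma$. Together these show $\SM_\mu[h]\lesssim F(\tm)$.\qed

\section{Other Proofs}

\subsection{Proof of Theorem~\ref{thm:formula}}\label{app:formula}
Put $\eta_0=n^{-1/2}$. At sample size $m$, define
\[
g_k(\mu)=\min\big\{(|\mu-\lambda|/k)^k,\ \eta_0(\theta^2/k)^{k/2}\big\}.
\]
Both entries are multiples of $|\mu-\lambda|^k$, so
\begin{equation}\label{eq:gsum}
\sum_ig_k(\mu_i)=\min\Big\{\Big(\frac{m\|\Delta\|_k}k\Big)^k,\ \Big(\frac{mn^{1-1/k}\|\Delta\|_k^2}k\Big)^{k/2}\Big\}.
\end{equation}

\paragraph{Lower bound.}
Take $\delta=\beta=1/3$, so that $\gamma=1$ and $\eta\asymp\eta_0$. Let $m=\varepsilon\kappa(p)$ for a small universal $\varepsilon$, and put $g=\sum_{k\ge2}(2e^2)^kg_k$. By \eqref{eq:gsum}, $\sum_ig_k(\mu_i)\le\varepsilon^{k/2}$, so $\sum_ig(\mu_i)\lesssim\varepsilon$. We show that $\Gamma\lesssim g+1/n$ at every $\mu_i$.

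If $\lambda\ge\eta$, then $\eta\theta^2\lesssim g_2$, which bounds the first term of $\Gamma$. The soft mean, when present, falls under one of three cases.
\begin{itemize}
\item $y\le2$, $\lambda\ge\eta$ and $|\theta|>1$. Take $k=\lceil\theta^2\rceil\in[2,2\theta^2]$. Since $|\mu-\lambda|\ge\theta^2$, we have $g_k\ge2^{-k}\eta_0$. By \eqref{eq:EU}, $\SM_\mu[h]\lesssim\eta e^{2k}\lesssim g$.
\item $y\le2$ and $\lambda<\eta$. By \eqref{eq:U}, $\SM_\mu[h^\circ]\lesssim\eta\sum_{k\ge2}(4\lambda)^{k/2}/\sqrt{k!}\lesssim\eta\lambda\lesssim1/n$.
\item $y>2$. Then $\mu\le2|\mu-\lambda|$ and $\mu y\le4\theta^2$. By \eqref{eq:U},
\[
P_\mu(k)(1-e^{-h(k)})\le\min\big\{\mu^k/k!,\ \eta(\mu y)^{k/2}/\sqrt{k!}\big\}.
\]
The terms $k\ge2$ sum to $O(g)$. The terms $k\le1$ occur only if $\lambda\ge\eta$ and $|\theta|>1$, and then sum to $O(\eta|\theta|)=O(g_2)$. The soft mean is therefore at most $-\log(1-Cg)\lesssim g$ for small $\varepsilon$.
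\end{itemize}
Hence $\Psi_m(p)\lesssim1$, and Proposition~\ref{prop:oracle} gives $\kappa(p)\lesssim\opt(p)$.

\paragraph{Upper bound.}
Take $\beta=1/3$ and any $\delta\le1/3$. Let $M=HR(L)$ for a large universal $H$, and $m=M\kappa(p)$. We show that $\Psi_m(p)\gtrsim HL$, with an implied constant independent of $H$. By \eqref{eq:suff} this gives $\opt(p;\delta,1/3)\lesssim R(L)\kappa(p)$, which completes the proof. We use
\[
M^2\ge H^2L,\qquad M\ge HL/\log n,\qquad M\eta\gtrsim HL\eta_0 .
\]

We first record an elementary inequality. Let $x\ge0$, $s\in(0,1]$ and $w=aMsx$, where $a>0$ is a universal constant and $aMs\ge2$. Then
\begin{equation}\label{eq:elem}
\log(1+\eta(e^w-1))\ge\tfrac12\min\{w,\ \eta(e^{w/2}-1)\}\gtrsim HLs\min\{1,\eta_0(e^x-1)\}.
\end{equation}
For the first step, consider $\eta e^{w/2}\ge1$ and $\eta e^{w/2}<1$ separately. The second step uses two consequences of convexity:
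\[
\min\{1,\eta_0(e^x-1)\}\le\frac x{\log(1+\sqrt n)},\qquad e^{w/2}-1\ge\frac{aMs}2(e^x-1).
\]

Let $k$ attain the minimum in $\kappa(p)$. For a symbol with rate $\mu$, put $\mu_0=\mu/M$, and let $g$ be the value of $g_k(\mu_0)$ at sample size $\kappa(p)$. By \eqref{eq:gsum}, these values sum to at least $1$.

If $\lambda<\eta$, discard the symbols with $y\le y_0$. Each has $g\le(y_0\eta/M)^k\le y_0^2/(H^2n)$, so their total is at most $1/2$. It now suffices to prove $\Gamma(\mu)\gtrsim HL\min\{1,g\}$ for each remaining symbol.

Suppose first that Lemma~\ref{lem:moderate} applies. With $x=\theta^2/M$ we have $g\le\eta_0(x/k)^{k/2}\le\eta_0(e^x-1)$. The claim follows from \eqref{eq:elem} with $s=1$ and $a=c_0$.

For every other symbol, $y>y_0$ and $\Gamma(\mu)\ge\SM_\mu[h^\circ]$. Moreover,
\[
g\le\min\{(\mu_0/k)^k,\ \eta_0(\mu_0y/k)^{k/2}\},\qquad U(l)\ge(l/(e\lambda))^{l/2}\quad(l\ge2).
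\]
If $\mu\le8k$, the single count $k$ gives
\[
\Gamma(\mu)\ge\tfrac12P_\mu(k)\min\{1,\eta U(k)\}
\ge\min\Big\{(cM)^k,\ (cM)^{k/2}\frac\eta{\eta_0}\Big\}g\gtrsim HLg .
\]
If $\mu>8k$, then $U(X)\ge(y/(2e))^{\mu/4}\ge y^{\mu/8}$ whenever $X\ge\mu/2$. By Lemma~\ref{lem:soft},
\[
\Gamma(\mu)\gtrsim\min\{\mu L,\ \log(1+\eta e^w)\},\qquad w=(\mu/8)\log y .
\]
Put $s=\min\{1,\mu_0/k\}$ and $x=\frac12\max\{k,\mu_0\}\log y$. Then $w=Msx/4$ and $Ms\ge8$. Using $v\le y^{v-1}$ for $v\ge1$ when $\mu_0\ge k$, we get
\[
\min\{1,g\}\le s\min\{1,\eta_0e^x\}\le2s\min\{1,\eta_0(e^x-1)\}.
\]
The claim follows from $\mu L\ge HLs$ and \eqref{eq:elem} with $a=1/4$.\qed

\subsection{Proof of Claim~\ref{clm:binary}}\label{app:binary}
For $i\le n/2$, give the $i$th pair of symbols the masses $(1\pm i^{-1/2}/2)/n$. This pair has $\theta^2=\lambda/(4i)$. Let $L=Hn$ for a large universal $H$, so that $\eta=1/2$. For $\lambda\ge1/2$, Lemma~\ref{lem:moderate} gives $\Psi_m(p)\gtrsim\lambda\log n$. By \eqref{eq:suff}, $\opt(p;\delta,1/3)\lesssim nL/\log n$.

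Now fix any $m$ and any nontrivial set $S$. After taking a complement if needed, $Q(S)=e^{-t}\le1/2$. The Kullback--Leibler divergence of one bit from its null law is at most $tP_\mu(S)+\log2$. If $\theta^2\le t/2$, Cauchy--Schwarz gives $P_\mu(S)\le e^{(\theta^2-t)/2}\le e^{-t/4}$, so the divergence is $O(1)$. At most $\lambda/t$ symbols have $\theta^2>t/2$. The total divergence is therefore $O(\lambda+n)$.

Errors $(\delta,1/3)$ require a divergence of at least $2L/3-\log2$. For large $H$ this forces $\lambda\gtrsim L$, that is, $m\gtrsim nL$.\qed

\subsection{Proof of Theorem~\ref{thm:track}}\label{app:track}
\paragraph{Upper bound.}
Let $N_0=\lceil\sqrt n/2\rceil$. During the first $N_0$ samples, stop at the first repeated symbol. Under $u$ this has probability at most $\binom{N_0}2/n\le1/4$. Then, for $r=1,2,\dots$, run the test of Theorem~\ref{thm:main} on fresh samples with $N_r=2^rN_0$ and $\delta_r=1/(20r^2)$, and stop if it rejects. Since $\sum_r\delta_r<1/12$, this is a tracker.

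Put $L_r=\log(1/\delta_r)$. By \eqref{eq:majority} and Theorem~\ref{thm:formula}, $\opt(p;\delta_r,1/9)\le CR(L_r)\opt(p)$. Let $r_0\ge1$ be the first stage with $N_r\ge CR(L_r)\opt(p)$. As $N_r/R(L_r)$ is non-decreasing, every stage from $r_0$ on rejects with probability at least $8/9$. So the stages, if they are reached, use $O(N_{r_0})$ samples in expectation.

By minimality of $r_0$, we have $N_{r_0}\lesssim N_0+R(L_{r_0})\opt(p)$. Since $R(L_r)\lesssim r$, this gives $r_0\lesssim\log(e^e+\opt(p)/\sqrt n)$. Hence $R(L_{r_0})\lesssim\varrho(n,\opt(p))$.

Let $\sigma$ be the time of the first repeat. A $\Poi(m)$ sample has no repeat with probability
\[
\prod_i(1+\mu_i)e^{-\mu_i}\le\exp\Big(-c\sum_i\min\{\mu_i^2,\mu_i\}\Big),
\]
which is at most $1/4$ for $m=C/\|p\|_2$. Using independent blocks of samples,
\[
\E_p\sigma\lesssim1/\|p\|_2\le1/\|\Delta\|_2\le\kappa(p)\lesssim\opt(p).
\]
Finally, $N_0\Prob_p(\sigma>N_0)\le\E_p\sigma$. Therefore
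\[
\E_p\tau\le\E_p\sigma+C\,\Prob_p(\sigma>N_0)N_{r_0}\lesssim\varrho(n,\opt(p))\,\opt(p).
\]

\paragraph{Lower bound.}
A point mass has $\opt(p)\le3$, which settles the case of bounded $\Lambda$. Assume $\Lambda$ is large, and write $\varrho=\varrho(n,T)$.

Let $p=(1+x)/n$ with $x\in\{0,\pm\varepsilon\}^n$ and $\sum_ix_i=0$. Let $\bar P$ be the law of the stream under a uniformly random relabeling of $p$. For the first $N$ samples,
\[
1+\chi^2(\bar P\,\|\,u^{\otimes N})=\E_\pi\Big(1+\frac1n\sum_ix_ix_{\pi(i)}\Big)^N\le\E_\pi\exp\Big(\frac Nn\sum_ix_ix_{\pi(i)}\Big).
\]
We choose $x$ so that this is at most $e^{\zeta(N,\varepsilon)}$ and $\opt(p)\le C_0b/\varepsilon^2$, as follows.
\begin{itemize}
\item If $\Lambda\le\log^2n$, then $\varrho\le2\sqrt\Lambda$. Take $2\lfloor n/2\rfloor$ nonzero entries. Theorem~\ref{thm:formula} with $k=2$ allows $b=\sqrt n$. Inequality \eqref{eq:NACS} and Hoeffding's lemma allow $\zeta=N^2\varepsilon^4/n$.
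\item If $\Lambda>\log^2n$, then $\varrho\le2\Lambda/\log n$. Take two nonzero entries. Theorem~\ref{thm:formula} with $k\asymp\log n$ allows $b=n\log n$, and we may take $\zeta=2N\varepsilon^2/n$.
\end{itemize}
Use the values $\varepsilon_a=\Lambda^{-a}$ for $1\le a\le M=\lfloor e^{\Lambda/2}\rfloor$, and call the mixtures $\bar P_a$. Each of these instances satisfies
\[
\opt(p)\le C_0\sqrt n\,e^{\sqrt\Lambda}\Lambda^{2M}\le\sqrt n\,(\exp(e^\Lambda)-e^e)=T .
\]

Suppose $\E_p\tau\le c\varrho\,\opt(p)$ for all $p$ with $\opt(p)\le T$. Put $N_0=0$ and $N_a=\lfloor10cC_0\varrho b/\varepsilon_a^2\rfloor$. Markov's inequality gives $\bar P_a(\tau\le N_a)\ge9/10$. For a small universal $c$, in both cases,
\[
\zeta(N_a,\varepsilon_a)\le\Lambda/4,\qquad\zeta(N_{a-1},\varepsilon_a)\le1/(4\Lambda).
\]
For large $\Lambda$, the second bound makes the total variation distance on $N_{a-1}$ samples at most $1/15$. Hence $\bar P_a(\tau\le N_{a-1})\le1/3+1/15$, and the event $E_a=\{N_{a-1}<\tau\le N_a\}$ has $\bar P_a(E_a)\ge1/2$.

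By Cauchy--Schwarz and the first bound, $\Prob_u(E_a)\ge e^{-\Lambda/4}/4$. The events $E_a$ are disjoint, so $Me^{-\Lambda/4}\le4$. This is false for large $\Lambda$.\qed

\section{Auxiliary Results}

We use the standard Poisson bounds
\begin{equation}\label{eq:tails}
P_\mu(\pm(X-\mu)\ge x)\le e^{-x^2/(2(\mu+x))},\qquad P_\mu(X\le\mu/2)\le e^{-\mu/8},\qquad P_\mu(X\ge k)\le\frac{\mu^k}{k!}.
\end{equation}
If a test errs with probability at most $\alpha\le1/3$, a majority of $r$ independent runs errs with probability at most
\begin{equation}\label{eq:majority}
(4\alpha(1-\alpha))^{r/2}\le\alpha^{r/20}.
\end{equation}
A uniformly permuted list of reals $z_1,\dots,z_n$ is negatively associated \cite{JP83}. In particular, if $g_1,\dots,g_n\ge0$ are all non-decreasing or all non-increasing, then
\begin{equation}\label{eq:NA}
\E_\pi\prod_ig_i(z_{\pi(i)})\le\prod_i\Big(\frac1n\sum_jg_i(z_j)\Big).
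\end{equation}
If each $g_i\ge0$ is monotone in either direction, then Cauchy--Schwarz between the two groups gives
\begin{equation}\label{eq:NACS}
\E_\pi\prod_ig_i(z_{\pi(i)})\le\prod_i\Big(\frac1n\sum_jg_i(z_j)^2\Big)^{1/2}.
\end{equation}

\begin{Lemma}\label{lem:soft}
For $Y\ge0$,
\[
\E_\mu[1-e^{-Y}]\le\gamma^{-1}\E_\mu[1-e^{-\gamma Y}]\le\SM_\mu[Y]\le\E_\mu Y .
\]
If $P_\mu(Y<x)\le e^{-r}$ and $r\gtrsim1$, then $\SM_\mu[Y]\gtrsim\min\{x,r/\gamma\}$.
\end{Lemma}
\begin{proof}
The chain follows from concavity of $1-e^{-v}$, from $-\log v\ge1-v$, and from Jensen's inequality. For the last claim,
\[
\E_\mu e^{-\gamma Y}\le1-(1-e^{-r})(1-e^{-\gamma x})\le e^{-r}+e^{-\gamma x}.
\]
Use the first bound if $\min\{\gamma x,r\}\le2$, and the second otherwise.
\end{proof}

\begin{Lemma}\label{lem:perm}
Suppose $0\le A_{ij}\le1+z_iz_j+\rho_i\rho_j$ and $z_i^2\le\rho_i$ for all $i,j\in[n]$. Put $z=\sum_iz_i$ and $\rho=\sum_i\rho_i$. Then
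\[
\E_\pi\prod_iA_{i\pi(i)}\le\exp\big((z^2+C\rho^2)/n\big).
\]
\end{Lemma}
\begin{proof}
Let $a_{ij}$ be $z_iz_j$ clipped to $[-1,1]$. Both $a_{ij}^2$ and $|z_iz_j-a_{ij}|$ are at most $\rho_i\rho_j$. Hence $A_{ij}\le e^{a_{ij}}(1+2e\rho_i\rho_j)$.

Put $Y(\pi)=\sum_ia_{i\pi(i)}$. For fixed $i$, the entry $a_{ij}$ is monotone in $z_j$. By \eqref{eq:NACS} and the bound $e^{2a}\le1+2a+5a^2$ on $[-1,1]$,
\[
\E_\pi e^Y\le\exp\Big(\frac1n\sum_{i,j}\big(a_{ij}+\tfrac52a_{ij}^2\big)\Big)\le\exp\big((z^2+4\rho^2)/n\big).
\]

Fix $S\subseteq[n]$ of size $s$ and an injection $\sigma:S\to[n]$. Impose the constraints $\pi(i)=\sigma(i)$ one at a time, each by a transposition. This turns a uniform permutation into a uniform extension of $\sigma$, and changes $Y$ by at most $4s$. Therefore
\[
\E_\pi\big[e^Y\,\big|\,\pi|_S=\sigma\big]\le e^{4s}\,\E_\pi e^Y,\qquad\Prob(\pi|_S=\sigma)=\frac{(n-s)!}{n!}\le\Big(\frac en\Big)^s .
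\]
The sum of $\prod_{i\in S}\rho_i\rho_{\sigma(i)}$ over all pairs $(S,\sigma)$ with $|S|=s$ is at most $\rho^{2s}/s!$. Expanding $\prod_i(1+2e\rho_i\rho_{\pi(i)})$ now gives
\[
\E_\pi\prod_iA_{i\pi(i)}\le\E_\pi e^Y\sum_{s\ge0}\frac1{s!}\Big(\frac{2e^6\rho^2}n\Big)^s=\E_\pi e^Y\cdot e^{2e^6\rho^2/n}.\qedhere
\]
\end{proof}

\end{document}
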